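\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Rp}{\mathbf R_+}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\tq}{\tilde q}
\newcommand{\tp}{\tilde p}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}
\title{\Large\bf Global Stability of Strong Boundary Layers and Composite Waves
for the Inflow Problem of Full Compressible Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
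\maketitle

\begin{abstract}
We study the inflow problem on the half line for a viscous, heat-conducting ideal gas with
constant transport coefficients. We prove that an expansive boundary layer, subsonic or transonic,
attracts \emph{every} $H^1$ perturbation with positive density and temperature, under an explicit
condition that does not involve the initial data. The condition allows density ratios across the
layer of at least $16$ for a monatomic gas and $24$ for air. We also prove stability, under
perturbations of any prescribed size, of the superposition of such a layer with a 1-rarefaction
wave, a viscous contact wave and a 3-rarefaction wave. Here the rarefaction waves have arbitrary
strength and are initially wide, and the contact wave is weak. The main point is a new Lyapunov
functional: a relative entropy weighted by the total stress of the layer and corrected where the
gas is cold.
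\end{abstract}

{\bf MSC 2020:} 35Q30, 35B40, 35B35, 76N10

\section{Introduction}

We consider a viscous, heat-conducting gas which fills $\Rp=(0,+\infty)$ and enters through the
end point. In Eulerian coordinates its density $\rho$, velocity $u$ and absolute temperature
$\theta$ satisfy
\begin{equation}\label{NS}
\begin{cases}
\rho_t+(\rho u)_X=0,\\
(\rho u)_t+(\rho u^2+p)_X=\mu u_{XX},\qquad\qquad X>0,\ t>0,\\
\big[\rho(c_v\theta+\frac{u^2}2)\big]_t+\big[\rho u(c_v\theta+\frac{u^2}2)+pu\big]_X
=(\kappa\theta_X+\mu uu_X)_X .
\end{cases}
\end{equation}
Here $p=R\rho\theta$, $c_v=R/(\gamma-1)$, and $R,\mu,\kappa>0$ and $\gamma>1$ are constants. We
write $c_p=\gamma c_v$ and $\Pra=\mu c_p/\kappa$. The boundary and far-field conditions are
\begin{equation}\label{bc}
(\rho,u,\theta)(t,0)=(\rho_-,u_-,\theta_-),\quad u_->0,\qquad
(\rho,u,\theta)(t,+\infty)=(\rho_+,u_+,\theta_+).
\end{equation}

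According to the picture proposed by Matsumura \cite{Ma}, the two states in \eqref{bc} should
determine the large-time behavior. The limit should consist of a stationary boundary layer
solution (BL-solution) followed by the outgoing waves of a Riemann problem. For the isentropic
model see \cite{MN,FLWZ,HKKKO}. For the full system, Huang, Li and Shi \cite{HLS} and Qin and Wang
\cite{QW1} treated patterns with a subsonic layer. Qin and Wang \cite{QW2} then proved the
stability of the four-wave pattern made of a transonic layer, a 1-rarefaction wave, a viscous
contact wave and a 3-rarefaction wave. Recently Huang, Kang, Lee and Oh \cite{HKLO} treated the
pattern ending with a viscous shock. In these results for the full system, both the layer and the
initial perturbation are small. Layers of large amplitude do exist, and were classified by Wang,
Yang and Yu \cite{WYY}.

Much less is known for large data. Constant states attract all $H^1$ solutions of the Cauchy
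problem, by the work of Kazhikhov and Shelukhin \cite{KS}, Jiang \cite{Ji} and Li and Liang
\cite{LL}. Large perturbations of non-constant waves have been treated for $\gamma$ close to $1$
\cite{NYZ} and for sufficiently weak waves. For the latter see Huang and Wang \cite{HW} and Li and
Liu \cite{LiLiu} on the Cauchy problem, Wan, Wang and Zou \cite{WWZ} on the outflow problem, and
Hong and Wang \cite{HoW1,HoW2} on the inflow problem. The last two papers are the closest to this
one. The approach through weak waves perturbs the entropy estimate of a constant state, so the
admissible wave strength shrinks as the data grow. For unconditional stability in a different open
system, a thermally driven fluid in a bounded domain, see Feireisl, Lu and Sun \cite{FLS}. As far
as we know, no non-constant solution of \eqref{NS}--\eqref{bc}, however weak, was known to attract
all data.

We use the mass coordinate $\xi=\int_0^X\rho\,dX'$, as in \cite{MN,QW2}. Put
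\[
v=\frac1\rho,\qquad m=\frac{u_-}{v_-}>0,\qquad D=\partial_t+m\partial_\xi,\qquad
\sigma=\frac{\mu u_\xi}v-p,\qquad q=\frac{\kappa\theta_\xi}v .
\]
States are denoted by $W_\pm=(v_\pm,u_\pm,\theta_\pm)$, and so on. The problem becomes
\begin{equation}\label{L}
\begin{cases}
Dv=u_\xi,\qquad Du=\sigma_\xi,\qquad c_vD\theta=\sigma u_\xi+q_\xi,\qquad \xi>0,\ t>0,\\
(v,u,\theta)(t,0)=W_-,\qquad (v,u,\theta)(0,\xi)=(v_0,u_0,\theta_0)(\xi)\to W_+\ \ (\xi\to\infty).
\end{cases}
\end{equation}
The acoustic speeds relative to the gas are $\lambda_3=-\lambda_1=\sqrt{\gamma R\theta}/v$. Given
a right state $W_r$, we use the following sets of left states:
\begin{itemize}
\item $BL(W_r)$: the states with $0<u<u_r$ joined to $W_r$ by a stationary solution of \eqref{L}.
We call such a BL-solution \emph{expansive}. Every transonic layer is expansive \cite{WYY}.
\item $CD(W_r)$: the states with $u=u_r$ and $p=p_r$.
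\item $R_i(W_r)$, $i=1,3$: the states with $\theta v^{\gamma-1}=\theta_rv_r^{\gamma-1}$,
$\lambda_i\le\lambda_i(W_r)$ and $u=u_r-\int_{v_r}^v\lambda_i\,dv$, where the integral is taken
along the isentrope.
\end{itemize}

Our results, stated precisely in Theorems \ref{T1} and \ref{T2}, are as follows.
\begin{itemize}
\item Under the explicit condition \eqref{H} below, an expansive BL-solution attracts all $H^1$
data. Neither the data nor the layer has to be small.
\item The four-wave pattern of \cite{QW2}, with such a layer and with rarefaction waves of any
strength, is stable under perturbations of any prescribed size, provided the contact wave is weak
enough and the rarefaction waves are initially wide enough.
\end{itemize}

The proof rests on two changes to the usual relative entropy. First, we weight its volume part by
the total stress of the layer instead of the pressure. All mechanical terms then have a good sign,
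for every amplitude and every state of the gas. One term from heat conduction remains. It is of
size $\Theta_\xi^2/v$, where $\Theta$ is the temperature of the layer, and the good terms do not
control it where the gas is both dense and cold. Second, we let the weight of $-\ln\theta$ pass
from $\Theta(\xi)$ to a constant as $\theta\to0$. This replaces the singular term by a multiple of
the pressure, which the expansion in the layer absorbs.

In Section 2 we describe the waves and state the theorems. In Section 3 we estimate the wave
interactions, construct the Lyapunov functional and derive the uniform bounds.

\medskip\noindent\emph{Notations.} $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the norms
of $L^2(\Rp)$, $H^1(\Rp)$ and $L^\infty(\Rp)$. An integral without limits is taken over
$\xi\in\Rp$. The letters $c,C$ denote positive constants, $f\lesssim g$ means $f\le Cg$, and
$f\asymp g$ means $f\lesssim g\lesssim f$. Finally, $\Phi(x)=x-1-\ln x$.

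\section{Preliminaries and Main Results}

\subsection{Boundary layer solution}

Let $W^b=(V^b,U^b,\Theta^b)(\xi)$ be a stationary solution of \eqref{L} with $W^b(0)=W_-$ and
$W^b(+\infty)=W_*$, and let $M=u_*/\sqrt{\gamma R\theta_*}$ be the Mach number of $W_*$. In this
subsection we drop the superscript $b$ and put $P=R\Theta/V$. Integration from $+\infty$ gives
\begin{equation}\label{ode}
\begin{gathered}
U=mV,\qquad \Pi:=P-\frac{\mu U_\xi}V=p_*+m(u_*-U),\\
\frac{\kappa\Theta_\xi+\mu UU_\xi}V=m\Big[c_p(\Theta-\theta_*)-\frac{u_*^2-U^2}2\Big].
\end{gathered}
\end{equation}

\begin{lemma}[\cite{WYY}, Theorem 2.1]
There is no non-constant BL-solution if $M>1$. If $0<M\le1$, then $BL(W_*)$ is a curve
parametrized by $u_-\in(0,u_*)$, and the corresponding layers satisfy $U_\xi>0$ and
$\Theta_\xi<0$.
\end{lemma}

Our condition on an expansive layer is
\begin{equation}\label{H}
1<\gamma\le\frac53,\qquad \frac12\le\Pra\le1,\qquad
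\frac{\rho_-}{\rho_*}\le\frac{4(\gamma+M^{-2})}{\gamma-1}. \tag{H}
\end{equation}
Note that $\mu$ is the longitudinal viscosity, which is $4/3$ of the shear viscosity under Stokes'
hypothesis. Thus $\Pra=8/9$ for a monatomic gas and $\Pra\approx0.95$ for air. The bound on
$\rho_-/\rho_*$ is at least $16$ and $24$, respectively, and tends to infinity as $M\to0$.

Along the layer we use the positive dimensionless functions
\begin{equation}\label{dimless}
\begin{gathered}
\nu=\frac U{u_*},\qquad \beta=\frac{\mu U_\xi}{R\Theta}=1-\frac\Pi P,\qquad
\tau=-\frac{c_p\Theta_\xi}{UU_\xi},\qquad r=1-\frac{\theta_*}\Theta,\\
A=\frac\Pi{mU},\qquad e=\frac{(\gamma-1)\beta\tau^2}{4\gamma\Pra},\qquad
\varrho=\frac{r^2}{4\beta(1-\beta)} .
\end{gathered}
\end{equation}

\begin{lemma}\label{LBL}
{\rm(i)} For every expansive layer, $\tau$ lies between $1$ and $\Pra$, and
\begin{equation}\label{BLdec}
\begin{gathered}
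|W^b-W_*|^2+|W^b_\xi|+|W^b_{\xi\xi}|\lesssim U^b_\xi\lesssim(1+\xi)^{-2},\\
U^b_\xi\lesssim|W^b-W_*|\lesssim(1+\xi)^{-1}.
\end{gathered}
\end{equation}
{\rm(ii)} Under \eqref{H} we have $r\le\frac14$, $A\ge\frac1\gamma$ and
$e\le\min\{\frac17,\frac A{12}\}$. Moreover, for all $j\in[0,1]$,
\begin{equation}\label{key}
A(1-\lambda)_++6e\le\min\{A,1\}-\frac17,\qquad\text{where }\ \lambda=\frac{1-\varrho j^2}{1-rj}.
\end{equation}
\end{lemma}

\begin{proof}
(i) We take $\nu$ as the independent variable and put
\[
n=(\gamma-1)M^2,\quad \pi=\frac\Pi{p_*}=1+\gamma M^2(1-\nu),\quad B=\frac{\beta\Theta}{\theta_*},
\quad J=\frac{\frac12(u_*^2-U^2)-c_p(\Theta-\theta_*)}{R\theta_*}.
\]
Then $dJ/d\nu=-\gamma M^2\nu(1-\tau)$, and \eqref{ode} gives
\begin{equation}\label{BJ}
J=B\Big(\frac\tau\Pra-1\Big),\qquad
\frac\Theta{\theta_*}=1+\frac n2(1-\nu^2)-\frac{\gamma-1}\gamma J,\qquad
B=\frac\Theta{\theta_*}-\nu\pi=B_0-\frac{\gamma-1}\gamma J,
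\end{equation}
where $B_0=(1-\nu)\big[1-M^2+\frac{\gamma+1}2M^2(1-\nu)\big]$ is decreasing in $\nu$. Let
$I=B(1-\tau)=(1-\Pra)B-\Pra J$. Then
\[
\frac{dJ}{d\nu}=\frac{\gamma\Pra M^2\nu}BJ-(1-\Pra)\gamma M^2\nu,\qquad
\frac{dI}{d\nu}=\frac{(\gamma-1+\Pra)M^2\nu}BI+(1-\Pra)\frac{dB_0}{d\nu},
\]
and $I,J\to0$ as $\nu\to1$. If $\Pra\le1$ and one of $I,J$ were negative somewhere, it would
decrease from there on and could not tend to $0$. Hence $I,J\ge0$, that is, $\Pra\le\tau\le1$. If
$\Pra\ge1$, the same argument applies to $-I$ and $-J$.

By \eqref{BJ},
\begin{equation}\label{BB}
\frac{\mu U_\xi}{R\theta_*}=B=\frac{\gamma B_0}{1+(\gamma-1)\tau/\Pra}.
\end{equation}
Thus $U_\xi\asymp(1-\nu)^2$ if $M=1$, and $U_\xi\asymp1-\nu$ if $M<1$. This gives \eqref{BLdec};
for $W^b_{\xi\xi}$ we differentiate the autonomous system \eqref{ode}.

(ii) Now $n\le\frac23$, $\frac12\le\Pra\le\tau\le1$ and $0\le J\le\frac5{12}(1-\nu^2)$. Hence
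$\Theta/\theta_*\le\frac43$ and $r\le\frac14$. Also
$A=\pi/(\gamma M^2\nu)\ge(\frac1\gamma+1-\nu)/\nu$. From $\beta\tau/\Pra\le\beta+J$ and
$\beta\le B_0\le(1-\nu)\pi$ we get
\[
e\le\frac{\beta+J}{10}\le\frac{17}{120}<\frac17,\qquad
\frac eA=\frac{n\nu\beta\tau^2}{4\Pra\,\pi}\le\frac{n\nu(1-\nu)}2\le\frac1{12}.
\]
Next, \eqref{BB} gives $B\ge\frac57B_0\ge\frac57(1-\nu)^2(1+\frac n2)$, so that
$\beta\ge\frac57(1-\nu)^2$. Since $r/(1-\beta)=(\Theta/\theta_*-1)/(\nu\pi)$, it follows that
\begin{equation}\label{rho}
\frac\varrho r\le\frac7{40}\,\frac{n(1+\nu)}{\nu(1-\nu)\pi}.
\end{equation}

Let $\nu\le\frac12$. We have $\pi\ge(1-\nu)(1+\gamma M^2)$, and \eqref{H} gives
$n/(1+\gamma M^2)\le\min\{4\nu,\frac14\}$. Therefore
\[
\frac\varrho r\le\frac7{10}\min\Big\{1,\frac1{16\nu}\Big\}\frac{1+\nu}{(1-\nu)^2}
\le\frac7{10}\cdot\frac{272}{225}<1 .
\]
Indeed, the middle expression is increasing on $(0,\frac1{16}]$, convex on
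$[\frac1{16},\frac12]$, and smaller at $\frac12$ than at $\frac1{16}$. So $\lambda\ge1$. Since
$A\ge1$ and $6e\le\frac67$, \eqref{key} holds.

Let $\nu>\frac12$. By \eqref{rho} and $r\le\frac n2(1-\nu^2)$,
\[
A\varrho\le\frac7{80}\,\frac{(\gamma-1)^2}\gamma\Big(\frac{1+\nu}\nu\Big)^2\le0.21 .
\]
Hence $\varrho<1$ and $1-\lambda\le\varrho$. Here $\beta\le B_0\le1-\nu$ and
$J\le\frac56(1-\nu)$, so $6e\le1.1(1-\nu)$. As $A\ge\frac35+1-\nu$, we find
$\min\{A,1\}-6e\ge0.45>0.21+\frac17$.
\end{proof}

\subsection{Viscous contact wave}

Let $W_m\in CD(W^*)$, with $\delta=|\theta^*-\theta_m|$ small. For a parameter $L\ge1$ put
\[
\eta=\frac{\xi-mt-2L}{\sqrt{1+t}} .
\]
The equation $D\Theta=\frac{\kappa p_m}{Rc_p}(\Theta_\xi/\Theta)_\xi$ has a self-similar solution
$\Theta^s(\eta)$ with limits $\theta_m$ at $-\infty$ and $\theta^*$ at $+\infty$. For some $c_0>0$,
its derivatives up to order four, and its distance to the limit on each half line, are
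$O(\delta)\exp(-3c_0\eta^2)$; see \cite{HXY,HLM}.

To match the boundary value, take a smooth function $\chi_0(\xi)$ equal to $0$ for $\xi\le\frac12$
and to $1$ for $\xi\ge1$, and set
\[
\Psi=\chi_0(\xi)\frac R{p_m}\sqrt{1+t}\int_{-\infty}^\eta(\Theta^s-\theta_m)\,d\eta',\qquad
W^d=W_m+\Big(\Psi_\xi,\ D\Psi,\ \frac{p_m}R\Psi_\xi\Big).
\]
Then $DV^d=U^d_\xi$, $R\Theta^d/V^d=p_m$ and $W^d(t,0)=W_m$. For $\xi\ge1$ this is the usual
viscous contact wave, and $c_pD\Theta^d=(\kappa\Theta^d_\xi/V^d)_\xi$ there. For $\xi\le1$ we have
$\eta^2\ge c(1+t)$. Consequently, for $1\le k\le3$,
\begin{equation}\label{CD}
\begin{aligned}
|\partial_\xi^k(V^d,\Theta^d)|+|\partial_\xi^{k-1}(U^d-u_m)|
&\lesssim\delta(1+t)^{-k/2}\exp(-2c_0\eta^2),\\
|DU^d|+|DU^d_\xi|&\lesssim\delta(1+t)^{-3/2}\exp(-2c_0\eta^2),\\
|W^d-W_m|\mathbf 1_{\eta<0}+|W^d-W^*|\mathbf 1_{\eta>0}&\lesssim\delta\exp(-2c_0\eta^2).
\end{aligned}
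\end{equation}
We write $\Gamma=(1+t)^{-1}\exp(-c_0\eta^2)$. The wave $W^d$ satisfies the last two equations of
\eqref{L} up to $O(\delta)(1+t)^{-1/2}\Gamma$.

\subsection{Rarefaction waves}

Let $W_l\in R_i(W_r)$. We smooth the fan with the Burgers equation, following Matsumura and
Nishihara. Fix a smooth nondecreasing function $G$ with $G=0$ on $(-\infty,0]$ and $G=1$ on
$[1,\infty)$, such that $G'$ first increases and then decreases. With $L_1=0$ and $L_3=3L$, solve
\[
Db+bb_\xi=0,\qquad
b(0,\xi)=b_0(\xi)=\lambda_i(W_l)+\big(\lambda_i(W_r)-\lambda_i(W_l)\big)G\Big(\frac{\xi-L_i}L\Big).
\]
Let $W^{r_i}(t,\xi)$ be the point of $R_i(W_r)$ at which $\lambda_i=b(t,\xi)$. It solves the
equations in \eqref{L} with $\mu=\kappa=0$. It is constant on each side of the region
\begin{equation}\label{supp}
L_i+\lambda_i(W_l)t\le\xi-mt\le L_i+L+\lambda_i(W_r)t,
\end{equation}
and it satisfies
\begin{equation}\label{RW}
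\begin{gathered}
|W^{r_i}_\xi|\lesssim U^{r_i}_\xi\lesssim\frac1{L+t},\qquad
\|W^{r_i}_{\xi\xi}\|_{L^1}\lesssim\frac1{L+t},\\
|W^{r_i}_{\xi\xi}|\le C,\qquad \int_0^\infty\|W^{r_i}_{\xi\xi}\|^2dt\le C .
\end{gathered}
\end{equation}
Indeed, along characteristics $b_\xi=b_0'/(1+tb_0')$ and $b_{\xi\xi}=b_0''/(1+tb_0')^3$. So
$\|b_{\xi\xi}\|_{L^1}\le2\|b_\xi\|_\infty$ and
$\int_0^\infty\|b_{\xi\xi}\|^2dt\le\int_{\{b_0'>0\}}(b_0'')^2/(4b_0')$. The last integral is bounded
because $(G'')^2\lesssim G'$.

\subsection{Superposition of the waves and main results}

Suppose that
\begin{equation}\label{pattern}
W_-\in BL(W_*),\quad W_*\in R_1(W_m),\quad W_m\in CD(W^*),\quad W^*\in R_3(W_+),
\end{equation}
with $W_m=W_*$ unless $M=1$. Each of the last three waves may be trivial. Define the outgoing wave
$W^o$ and the superposition $W$ by
\begin{equation}\label{W}
W^o=W^{r_1}+W^d+W^{r_3}-W_m-W^*,\qquad W=(V,U,\Theta)=W^b+W^o-W_* .
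\end{equation}
Since $\lambda_1(W_*)=-m$ when $M=1$, we have $W(t,0)=W_-$. We write
\[
Z=(\phi,\psi,\zeta)=(v,u,\theta)-W,\qquad Z_0=Z|_{t=0}.
\]

\begin{theorem}[Global stability of the boundary layer]\label{T1}
Let $W=W^b$ be an expansive BL-solution from $W_-$ to $W_+=W_*$ which satisfies \eqref{H}. For all
data with $Z_0\in H^1_0(\Rp)$, $\inf v_0>0$ and $\inf\theta_0>0$, problem \eqref{L} has a unique
global solution such that
\begin{equation}\label{reg}
\begin{gathered}
Z\in C([0,\infty);H^1_0),\qquad C^{-1}\le v,\theta\le C,\\
\sup_{t\ge0}\|Z\|_1^2+\int_0^\infty\big(\|\phi_\xi\|^2+\|(\psi_\xi,\zeta_\xi)\|_1^2\big)dt\le C,
\end{gathered}
\end{equation}
where $C$ depends on the data. Moreover,
\begin{equation}\label{conv}
\lim_{t\to\infty}\sup_{\xi>0}|(v,u,\theta)(t,\xi)-W(t,\xi)|=0 .
\end{equation}
\end{theorem}

\begin{theorem}[Large perturbations of the four-wave pattern]\label{T2}
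Fix a state $W_*$ with $0<M\le1$, a compact set $\mathcal K\subset\{v>0,\ \theta>0\}$ of states, and
any number $K\ge1$.

{\rm(a)} Let $W_-\in BL(W_*)$ satisfy \eqref{H}. There are $L_0,\delta_0>0$ with the following
property. Assume \eqref{pattern} with $W_m,W^*,W_+\in\mathcal K$ and $\delta\le\delta_0$, and let
$L\ge L_0$. Then for all data with
\begin{equation}\label{data}
Z_0\in H^1_0(\Rp),\qquad \|Z_0\|_1\le K,\qquad v_0,\theta_0\ge K^{-1},
\end{equation}
problem \eqref{L} has a unique global solution satisfying \eqref{reg} and \eqref{conv}.

{\rm(b)} For arbitrary $\gamma>1$ and $\mu,\kappa>0$, the same holds with \eqref{H} replaced by
$u_*-u_-\le\delta_0$.
\end{theorem}

\begin{remark}
The profiles \eqref{W} for two values of $L$ differ by $o(1)$ in $L^\infty$ as $t\to\infty$. If the
three outgoing waves have total strength $\delta'$, the profiles for $L=1$ and $L=L_0$ differ at
$t=0$ by at most $C(L_0)\delta'$ in $H^1$. Applying the theorem with $K+1$, we see that for small
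$\delta'$ the convergence \eqref{conv} holds with $L=1$. Thus no condition on the width is needed
for weak outgoing waves, which is the setting of \cite{QW2}.
\end{remark}

\begin{remark}
Condition \eqref{H} enters only through Lemma \ref{Lsign}, and we do not know whether it can be
removed. In Theorem \ref{T2} the numbers $L_0$ and $\delta_0$ depend on $K$. Compressive layers and
shocks are not treated.
\end{remark}

\section{Stability Analysis}

Theorem \ref{T1} is the case $W_m=W^*=W_+=W_*$ of Theorem \ref{T2}(a), since $W=W^b$ is then
independent of $L$ and $K$ is arbitrary. We prove Theorem \ref{T2}. Put
\[
a(\xi)=\Theta^b(\xi)-\theta_*\ \text{ in case (a)},\qquad a=0\ \text{ in case (b)}.
\]
In case (b) the layers are translates of one fixed layer, so \eqref{BLdec} holds uniformly.
Constants may depend on the gas, $W_*$, $\mathcal K$, $K$ and, in case (a), $W_-$. They never depend
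on $L$, $\delta$ or time.

\subsection{Wave interaction estimates}

For the superposition we put
\[
P=\frac{R\Theta}V,\qquad \Pi=P-\frac{\mu U_\xi}V,\qquad Q=\frac{\kappa\Theta_\xi}V,
\]
and we define the residuals $F_1,F_2$ by
\begin{equation}\label{Weq}
DV=U_\xi,\qquad DU=-\Pi_\xi+F_1,\qquad c_vD\Theta=-\Pi U_\xi+Q_\xi+F_2 .
\end{equation}
Let $U^r_\xi=U^{r_1}_\xi+U^{r_3}_\xi$, $\omega=U^b_\xi+U^r_\xi+\delta\Gamma$, and
\[
\cR=U^b_\xi|W^o-W_*|+|W^b-W_*|\big(U^r_\xi+\delta\sqrt{1+t}\,\Gamma\big)
+\sum_{i=1,3}|W^{r_i}_{\xi\xi}|+(U^r_\xi)^2+\frac{\delta\,\Gamma}{\sqrt{1+t}} .
\]

\begin{lemma}\label{Lint}
For large $L$ and small $\delta$ we have $V,\Theta,\Pi,\Theta-a\asymp1$, and
\begin{gather}
\|\cR\|_{L^1}\lesssim\frac{\ln(2+L+t)}{L+t}+\frac\delta{1+t},\qquad
\cR\le C,\qquad\int_0^\infty\|\cR\|^2dt\le C,\label{R}\\
|F_1|+|F_2|\lesssim\cR,\qquad |W_\xi|^2+|U_\xi|+|D\Theta|\lesssim\omega,\qquad
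|W_{\xi\xi}|+|DW_\xi|\lesssim\omega+\cR,\label{F}\\
\begin{aligned}
\Pi U_\xi&=\Pi^bU^b_\xi+\Pi U^r_\xi+O(\delta\Gamma+\cR),\\
VD\Pi&=-mU^bU^b_\xi-\gamma PU^r_\xi+O(\delta\Gamma+\cR).
\end{aligned}\label{coef}
\end{gather}
\end{lemma}

\begin{proof}
We have $W^o(t,0)=W_*$, and $\eta^2\ge c(L+t)$ for $\xi\le L+mt/2$. So \eqref{CD} and \eqref{RW}
give
\[
|W^o-W_*|\lesssim\min\{1,\xi/(L+t)\}.
\]
Hence $(W,U_\xi)$ is close to $(W^b,U^b_\xi)$ for $\xi\le\sqrt L$, and close to $(W^o,0)$ for
$\xi\ge\sqrt L$. Since $\Pi^b\ge p_*$ and $\Theta-\Theta^b+\theta_*=\Theta^o$, the first claim
follows.

By \eqref{BLdec}, \eqref{supp} and \eqref{RW},
\[
U^b_\xi|W^o-W_*|+|W^b-W_*|U^r_\xi\lesssim\frac1{(1+\xi)(L+t+\xi)} .
\]
The term $\delta\sqrt{1+t}\,\Gamma|W^b-W_*|$ is $O(\delta)(1+t)^{-1/2}\Gamma$ for $\xi\ge mt/2$, and
$O(\delta)\exp(-ct)$ for $\xi\le mt/2$. Together with \eqref{RW}, this proves \eqref{R}.

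The last two bounds in \eqref{F} follow from \eqref{BLdec}, \eqref{CD} and \eqref{RW}. Each of
$F_1$, $F_2$, $\Pi U_\xi$ and $VD\Pi$ is a sum of smooth functions of $W$ multiplied by a first
derivative, a second derivative, or two first derivatives of $W$. Expand these derivatives using
\eqref{W}. In each term that contains derivatives of only one wave, replace $W$ in the coefficient
by that wave. The resulting errors and the mixed products are $O(\cR)$. For those involving $W^b$
this follows from \eqref{BLdec}. For the others, note that $W^{r_1}-W_m$ and $W^{r_3}-W^*$ have
disjoint supports, on which $\eta^2\ge c(1+t)$, and use \eqref{CD}.

The viscous and heat-conduction terms of the rarefaction waves and the residuals of $W^d$ are also
$O(\cR)$. This gives the bound on $F_1,F_2$. Finally, $V^bD\Pi^b=-mU^bU^b_\xi$ by \eqref{ode}, and
$VDP=-\gamma PU_\xi$ for each rarefaction wave. The contact wave contributes $O(\delta\Gamma)$ to
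\eqref{coef}.
\end{proof}

\subsection{Reformulation of the problem}

Put
\[
x=\frac vV,\qquad y=\frac\theta\Theta,\qquad z=\frac yx=\frac pP,\qquad
\ts=\sigma+\Pi,\qquad \tq=q-Q,\qquad \tp=p-P .
\]
By \eqref{L} and \eqref{Weq}, we have $Z(t,0)=0$ and
\begin{equation}\label{P}
\begin{cases}
D\phi=\psi_\xi,\qquad D\psi=\ts_\xi-F_1,\qquad c_vD\zeta=\tq_\xi+\mathcal H,\\
v\ts=\mu\psi_\xi-R\zeta+\Pi\phi,\qquad v\tq=\kappa\zeta_\xi-Q\phi,\qquad
\mathcal H=\ts u_\xi-\Pi\psi_\xi-F_2 .
\end{cases}
\end{equation}
Since $\mu D\ln x=\ts+\tp$, the function $g=\mu(\ln x)_\xi$ satisfies
\begin{equation}\label{g}
Dg+\frac p\mu g=\ts_\xi+p(\ln y)_\xi+(z-1)P_\xi,\qquad
mg(t,0)=\ts(t,0)=\frac{\mu\psi_\xi(t,0)}{v_-}.
\end{equation}

We consider solutions with $Z\in C([0,T];H^1_0)$, $(\psi,\zeta)\in L^2(0,T;H^2)$ and $v,\theta$
bounded away from zero. Local existence and uniqueness in this class are standard, and the
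existence time depends only on $\|Z_0\|_1$, $\inf v_0$ and $\inf\theta_0$. Define
\begin{gather*}
\cJ(t)=\|(\psi_\xi,\zeta_\xi)\|^2+\int\big[\omega(\phi^2+\zeta^2)+\delta\Gamma\psi^2\big],\\
\cN(T)=\sup_{[0,T]}\big(\|Z\|_1+\|v^{-1}\|_\infty+\|\theta^{-1}\|_\infty\big)+\int_0^T\cJ\,dt .
\end{gather*}

\begin{proposition}[A priori estimate]\label{Prop}
There is a constant $C_0$ with the following property. For every $N$ there are $L_0,\delta_0>0$
such that, under the assumptions of Theorem \ref{T2}, $\cN(T)\le N$ implies $\cN(T)\le C_0$.
\end{proposition}

From now on we assume $\cN(T)\le N$. Constants that may depend on $N$ are written $C_N$.

\subsection{Energy estimates}

Call a point \emph{cold} if $y<\frac16$ there, and let $\mathbf 1_c$ be the indicator function of
the cold set. Put
\[
r=\frac a\Theta,\qquad j=(1-6y)_+,\qquad k=\Phi(6y)\mathbf 1_c,\qquad h=1-rj,\qquad
\hat h=1-r\mathbf 1_c .
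\]
For $W=W^b$ in case (a), $r$ is the function in \eqref{dimless}. Our entropy density is
\begin{equation}\label{E}
E=\frac{\psi^2}2+\Pi V\Phi(x)+c_v\Theta\Phi(y)-c_vak .
\end{equation}
Since $0\le k\le\Phi(y)$, Lemma \ref{Lint} gives $E\asymp\psi^2+\Phi(x)+\Phi(y)$ and
$h,\hat h\asymp1$. We also set
\[
\ell=\frac{\theta_\xi}\theta,\qquad \Lambda=\frac{\Theta_\xi}\Theta,\qquad
u^\sharp=\frac1h\Big(U_\xi-\frac{Raj}{2\mu}\Big),\qquad
\ell^\sharp=\frac{(\hat h+x)\Lambda-r_\xi j}{2\hat h}.
\]

\begin{lemma}\label{Lid}
With $\mathcal F=\psi\ts+(1-h/y)q-Q\ln y$, we have
\begin{equation}\label{id}
DE-\mathcal F_\xi+\frac{\mu h}{vy}(u_\xi-yu^\sharp)^2+\frac{\kappa\Theta\hat h}v(\ell-\ell^\sharp)^2
=\cM-F_1\psi-F_2\ln y,
\end{equation}
where
\begin{equation}\label{M}
\begin{aligned}
\cM={}&-\Pi U_\xi\Phi(z)+VD\Pi\,\Phi(x)+\frac{\mu z}V\big[h(u^\sharp)^2-U_\xi^2\big]\\
&+\frac{\kappa\Theta}{Vx}\big[\hat h(\ell^\sharp)^2-x\Lambda^2\big]-c_v(kDa+rjD\Theta).
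\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{L}, \eqref{Weq} and $dk/dy=-j/y$,
\begin{align*}
D(\psi^2/2)&=(\psi\ts)_\xi-(u_\xi-U_\xi)(\sigma+\Pi)-F_1\psi,\\
D(\Pi V\Phi(x))&=\Pi(1-1/x)(u_\xi-xU_\xi)+(\Pi U_\xi+VD\Pi)\Phi(x),\\
D(c_v\Theta\Phi(y))&=(1-1/y)(\sigma u_\xi+q_\xi)+(\Pi U_\xi-Q_\xi-F_2)\ln y,\\
D(-c_vak)&=(rj/y)(\sigma u_\xi+q_\xi)-c_v(kDa+rjD\Theta).
\end{align*}
Apart from $(\psi\ts)_\xi$ and $VD\Pi\,\Phi(x)$, the terms containing $\sigma$ or $\Pi$ add up to
\[
\sigma U_\xi-\frac hy\sigma u_\xi-\frac{\Pi u_\xi}x+\Pi U_\xi(1+\ln z).
\]
Inserting $\sigma=\mu u_\xi/v-Pz$ and $P=\Pi+\mu U_\xi/V$, we write this as
\[
-\Pi U_\xi\Phi(z)-\frac{\mu h}{vy}u_\xi^2+\frac{2\mu U_\xi-Raj}vu_\xi-\frac{\mu y}vU_\xi^2 .
\]
The terms containing $q$ or $Q$ add up to
\[
\big[(1-h/y)q-Q\ln y\big]_\xi
+\frac{\kappa\Theta}v\Big[-\ell\big(\hat h(\ell-\Lambda)+r_\xi j\big)+x\Lambda(\ell-\Lambda)\Big].
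\]
Completing the squares in $u_\xi$ and $\ell$ gives \eqref{id}.
\end{proof}

The solution enters $\cM$ only through the numbers $x$ and $y$. Let $\cM^b(x,y,\xi)$ be the
expression \eqref{M} with $W$ replaced by $W^b$. The next lemma is the heart of the paper. For
$W=W^b$ it shows that $\int E$ is nonincreasing along every solution.

\begin{lemma}\label{Lsign}
In case {\rm(a)}, for all $x,y>0$ and $\xi\ge0$,
\begin{equation}\label{sign}
\cM^b\le-c\,U^b_\xi\min\{1,(x-1)^2+(y-1)^2\}.
\end{equation}
In case {\rm(b)}, \eqref{sign} holds along the solution if $\delta_0$ is small in terms of $N$. The
constant $c$ is independent of $N$.
\end{lemma}

\begin{proof}
We drop the superscript $b$ on the profile and write $\cM^b=-mUU_\xi S$. By \eqref{ode} and
\eqref{dimless},
\[
\Big(\Pi U_\xi,\ -VD\Pi,\ \frac{\kappa\Theta\Lambda^2}{4V},\ -c_vD\Theta\Big)
=mUU_\xi\Big(A,\ 1,\ e,\ \frac\tau\gamma\Big).
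\]
If $y\ge\frac16$ or $a=0$, then $u^\sharp=U_\xi$ and $\ell^\sharp=(1+x)\Lambda/2$, so that
\begin{equation}\label{warm}
S=A\Phi(z)+\Phi(x)-e\frac{(x-1)^2}x .
\end{equation}
In case (b) we have $A\ge1/\gamma$, $e\lesssim\delta_0$ and $(x-1)^2/x\le C_N\Phi(x)$. Hence
$S\ge A\Phi(z)+\frac12\Phi(x)$ for small $\delta_0$, which gives \eqref{sign} because $y=xz$. In
case (a) we use Lemma \ref{LBL}(ii) in three regions.

\emph{Step 1: $y\ge\frac16$ and $x\ge\frac1{10}$.} The function $6\Phi(x)-(x-1)^2/x$ has derivative
$(1-\frac1x)(5-\frac1x)$, vanishes at $1$ and is positive at $\frac1{10}$. It is therefore
nonnegative for $x\ge\frac1{10}$. Since $e\le\frac17$, we get $S\ge A\Phi(z)+\frac17\Phi(x)$.

\emph{Step 2: $y\ge\frac16$ and $x<\frac1{10}$.} For $0\le\epsilon\le\frac12$ we have
$\Phi(z)\ge\epsilon z+\ln(1-\epsilon)\ge\epsilon(z-2\ln2)$. Take $\epsilon=6e/A$ and use
$6z\ge1/x$. Then
\[
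S\ge\Phi(x)+e(2-x-12\ln2)\ge\Phi(\tfrac1{10})-\tfrac17(12\ln2-1.9)>0.4 .
\]

\emph{Step 3: $y<\frac16$.} Put $\chi=6y=6xz=1-j$. Since $r_\xi=(1-r)\Lambda=\hat h\Lambda$, we have
$\ell^\sharp=(x+\hat h\chi)\Lambda/(2\hat h)$. Moreover,
\[
\frac\mu V\big[h(u^\sharp)^2-U_\xi^2\big]
=\frac1{Vh}\Big[\mu rjU_\xi^2-RajU_\xi+\frac{R^2a^2j^2}{4\mu}\Big]
=\Pi U_\xi\frac{\varrho j^2-rj}h=\Pi U_\xi(1-\lambda),
\]
with $\lambda$ as in \eqref{key}. Therefore
\[
S=A\Phi(z)-A(1-\lambda)z+\Phi(x)-e\Big(\frac x{\hat h}+2\chi+6\hat h\chi z-4\Big)
-\frac\tau\gamma\big(\Phi(\chi)+r(1-\chi)\big).
\]
Let $\bar A=\min\{A,1\}\in[\frac35,1]$. We use $A\ge\bar A\ge\tau/\gamma$, $r\le\frac14$,
$e/\hat h\le\frac4{21}$ and \eqref{key}, and obtain
\[
S\ge\frac z7+\frac{17}{21}x-1-\ln x+\bar A\Big[\ln(6x)-1+\frac34(1-\chi)\Big].
\]
The right side is affine in $\bar A$, so it suffices to check the two end points. For $\bar A=1$ we
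use $\frac z7+\frac{17}{21}x\ge2\sqrt{17\chi/882}\ge\frac\chi4$ and get the lower bound
$\ln6-\frac74>0.04$. For $\bar A=\frac35$ we use $\frac45x-\frac25\ln x\ge\frac25(1+\ln2)$ and get
$\frac25\ln2+\frac35\ln6-\frac65>0.15$. Thus $S>0.04$ on the cold set.
\end{proof}

The errors caused by the outgoing waves carry small factors, so bounds depending on $N$ are enough
for them. The weighted bound in the next lemma is a variant of the heat kernel estimate of Huang,
Li and Matsumura \cite{HLM}. The way we use it for large data follows \cite{HW}.

\begin{lemma}\label{LN}
We have
\begin{gather}
\int_0^T\Big(\|\phi_\xi\|^2+\|(\psi_{\xi\xi},\zeta_{\xi\xi})\|^2+\int\Gamma|Z|^2\Big)dt\le C_N,
\label{N1}\\
\int_0^T\!\!\int\cR|Z|\,dt\le C_N(L^{-1/5}+\delta).\label{N2}
\end{gather}
\end{lemma}

\begin{proof}
In this proof only, all constants may depend on $N$.

\emph{Step 1.} By \eqref{P} and \eqref{F},
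\[
\Big|\psi_t-\frac\mu v\psi_{\xi\xi}\Big|+\Big|c_v\zeta_t-\frac\kappa v\zeta_{\xi\xi}\Big|
\lesssim|Z_\xi|\big(1+|(\psi_\xi,\zeta_\xi)|\big)+\omega^{1/2}|(\phi,\zeta)|+\cR .
\]
Test these two expressions with $-\psi_{\xi\xi}$ and $-\zeta_{\xi\xi}$. Using $\|Z_\xi\|\le N$ and
$\|f\|_\infty^2\le2\|f\|\|f_\xi\|$, we find
\begin{equation}\label{d1}
\ddt\big(\|\psi_\xi\|^2+c_v\|\zeta_\xi\|^2\big)+c\|(\psi_{\xi\xi},\zeta_{\xi\xi})\|^2
\lesssim\|\phi_\xi\|^2+\cJ+\|\cR\|^2 .
\end{equation}
Next, $D(g^2/2-g\psi)=g(\tp_\xi+F_1)-\psi(\ts+\tp)_\xi$, where
$\tp_\xi=-pg/\mu+p(\ln y)_\xi+(z-1)P_\xi$. We also have $\|\ts+\tp\|^2+\|\tq\|^2\lesssim\cJ$ and
$\|\phi_\xi\|^2\lesssim\|g\|^2+\cJ$. With the boundary value in \eqref{g}, this gives
\[
\ddt\int\Big(\frac{g^2}2-g\psi\Big)+c\|\phi_\xi\|^2
\lesssim\cJ+\|\cR\|^2+\|\psi_\xi\|\|\psi_{\xi\xi}\| .
\]
Adding a small multiple of \eqref{d1} bounds the first two terms in \eqref{N1}. In particular
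$\int_0^T\|Z\|_\infty^4dt\le C$. Now \eqref{N2} follows from H\"older's inequality, since \eqref{R}
gives $\|\cR\|_{L^{4/3}(0,\infty;L^1)}\lesssim L^{-1/5}+\delta$.

\emph{Step 2.} Let $\tilde s=c_v\ln y+R\ln x$, so that $|(\phi,\zeta)|\asymp|(\tilde s,\tp)|$. With
$\mathcal E=\psi_\xi^2+\omega|(\psi_\xi,\phi,\zeta)|+\cR$, equations \eqref{L} and \eqref{Weq} give
\[
D\tilde s=\frac{\tq_\xi}\theta+O(\mathcal E),\qquad
D\tp=-\frac{\gamma p}v\psi_\xi+(\gamma-1)\frac{\tq_\xi}v+O(\mathcal E).
\]
Let $\alpha=\alpha(\eta)$ be smooth and nondecreasing, with $\alpha=0$ for $\eta\le1$ and $\alpha=1$
for $\eta\ge2$. It vanishes for $\xi\le mt+1$, and $D\alpha\le-\alpha'/(2(1+t))$. Test the first
equation with $\alpha\tilde s$. After an integration by parts and Cauchy's inequality,
\begin{equation}\label{d2}
\ddt\int\alpha\tilde s^2+\frac c{1+t}\int\alpha'\tilde s^2\lesssim\cJ+\|Z_\xi\|^2+\int\cR|Z| .
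\end{equation}

Next let $f=\alpha/\sqrt{1+t}$. Differentiate $\int f\psi\tp$, using the equation for $\tp$ and
$D\psi=-\tp_\xi+(\ts+\tp)_\xi-F_1$. The principal terms are
\[
-\int f\Big(\tp\tp_\xi+\frac{\gamma P}V\psi\psi_\xi\Big)
=\frac12\int f_\xi\Big(\tp^2+\frac{\gamma P}V\psi^2\Big)
+\frac12\int f\Big(\frac{\gamma P}V\Big)_\xi\psi^2 .
\]
We have $f_\xi=\alpha'/(1+t)$, $|Df|+f\omega\lesssim(1+t)^{-3/2}$ and
$f|W_\xi|\lesssim(1+t)^{-3/2}+\delta\Gamma$. The error made in replacing $p/v$ by $P/V$ is at most
\[
C\int f|Z|^2|\psi_\xi|\lesssim(1+t)^{-1/2}\|Z_\xi\|^{3/2}\lesssim\|Z_\xi\|^2+(1+t)^{-2}.
\]
After an integration by parts, the terms with $(\ts+\tp)_\xi$ and $\tq_\xi$ are bounded by
$C(\cJ+\|Z_\xi\|^2+(1+t)^{-2})$. Hence
\begin{equation}\label{d3}
-\ddt\int f\psi\tp+\frac c{1+t}\int\alpha'(\tp^2+\psi^2)
\lesssim\cJ+\|Z_\xi\|^2+\int\cR|Z|+(1+t)^{-3/2}.
\end{equation}

Finally, multiply $|Z(\xi)|^2\le2|Z(\xi')|^2+2|\xi-\xi'|\|Z_\xi\|^2$ by
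$\Gamma(t,\xi)\,\partial_{\xi'}\alpha$ and integrate in $\xi$ and $\xi'$. This gives
\[
\int\Gamma|Z|^2\lesssim\frac1{1+t}\int\alpha'|Z|^2+\|Z_\xi\|^2 .
\]
Integrating \eqref{d2} and \eqref{d3} in time completes the proof of \eqref{N1}.
\end{proof}

Define
\[
\cD(t)=\int\Big[\frac{(u_\xi-yu^\sharp)^2}{vy}+\frac{(\ell-\ell^\sharp)^2}v\Big],\qquad
\cG(t)=\int(U^b_\xi+U^r_\xi)\min\{1,\phi^2+\zeta^2\}.
\]

\begin{lemma}\label{Lbasic}
If $L_0^{-1}$ and $\delta_0$ are small in terms of $N$, then, with $C$ independent of $N$,
\begin{equation}\label{basic}
\sup_{[0,T]}\int\big(\psi^2+\Phi(x)+\Phi(y)\big)
+\int_0^T\Big(\cD+\cG+\delta\int\Gamma|Z|^2\Big)dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{cmp}
\cM\le\cM^b-cU^r_\xi\big(\Phi(z)+\Phi(x)\big)+C_N(\cR+\delta\Gamma)(\phi^2+\zeta^2).
\end{equation}
The first two terms of \eqref{M} are covered by \eqref{coef}. Off the cold set, the other terms
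equal $\kappa\Theta_\xi^2(x-1)^2/(4V\Theta x)$. The factor $\Theta_\xi^2/(V\Theta)$ differs from its
value for $W^b$ by $O(\cR+\delta\Gamma)$.

On the cold set $|\zeta|\ge c$, and the other terms consist of a quadratic form in $(U_\xi,a)$, a
quadratic form in $(\Theta_\xi,a_\xi)$, and a linear form in $(Da,aD\Theta)$. Their coefficients are
Lipschitz functions of $(V,\Theta)$, with bounds depending on $N$. By \eqref{BLdec} we have
$a^2+|W^b_\xi|\lesssim U^b_\xi$ and $a+|W^b_\xi|\lesssim|W^b-W_*|$. So replacing $W$ by $W^b$ changes
these terms by at most $C_N(\cR+\delta\Gamma)$. This proves \eqref{cmp}.

Both $E$ and $\mathcal F$ vanish at $\xi=0$. Integrating \eqref{id} and using \eqref{sign} and
\eqref{cmp}, we get
\[
\ddt\int E+c(\cD+\cG)\le C_N\int\big(\cR|Z|+\delta\Gamma|Z|^2\big).
\]
By Lemma \ref{LN}, the time integral of the right side and the last term in \eqref{basic} are at
most $C_N(L^{-1/5}+\delta)$. We choose $L_0$ and $\delta_0$ so that this is at most $1$. Finally,
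$\int E|_{t=0}\le C$ by \eqref{data}.
\end{proof}

\subsection{Uniform bounds}

In the next two lemmas we use only \eqref{data}, \eqref{basic} and Lemma \ref{Lint}, so all
constants are independent of $N$. The first lemma adapts the representation formula of Kazhikhov
and Shelukhin \cite{KS}, localized as in \cite{Ji}; see also \cite{WWZ}.

\begin{lemma}\label{Lv}
On $[0,T]\times\Rp$ we have $c\le v\le C$ and $c\le\theta\le C(1+\cD(t))$. Moreover, for each
$t\in[0,T]$ there is a time $t_1$, with $t_1=0$ if $t\le2$ and $t_1\in[t-2,t-1]$ otherwise, such
that $\|(\psi,\zeta)(t_1)\|_1\le C$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $I\subset\Rp$ be an interval of length one. By \eqref{basic} and Jensen's
inequality,
\[
\int_Iv\asymp1,\qquad \int_I\big(\theta+|u|+|\ln v|+|\ln\theta|\big)\le C,
\]
and $\theta(t,\xi_I)\asymp1$ at some point $\xi_I\in I$. Since $|\ell^\sharp|\lesssim1+v$, the
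function $\hat\theta=\theta\exp(-\int_{\xi_I}^\xi\ell^\sharp)$ is comparable to $\theta$ on $I$. It
satisfies $(\ln\hat\theta)_\xi=\ell-\ell^\sharp$. Applying the Cauchy--Schwarz inequality to the
derivatives of $\ln\hat\theta$ and $\hat\theta^{1/2}$, we get
\begin{equation}\label{th}
\|\ln\theta\|_\infty\lesssim1+\cD^{1/2},\qquad \|\theta\|_\infty\lesssim1+\cD\|v\|_\infty .
\end{equation}

\emph{Step 2.} Fix $\xi_0\in\mathbf R$. The interval $I(t)=[\xi_0+mt,\xi_0+mt+1]$ moves with the gas
and lies in the domain for $t\ge t_0=\max\{0,-\xi_0/m\}$. Let $\langle\cdot\rangle$ denote the mean
over $I(t)$. Since $\sigma_\xi=Du$, along each particle path in $I(t)$ the difference
$\sigma-\langle\sigma\rangle$ is the time derivative of a function bounded by
$\langle|u|\rangle$. Also $\langle\sigma\rangle=\mu\ddt\langle\ln v\rangle-\langle p\rangle$. Hence,
along such a path and for $t_0\le s\le t$,
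\[
\exp\Big(\frac1\mu\int_s^t\sigma\,dt'\Big)\asymp
Y(s,t):=\exp\Big(-\frac1\mu\int_s^t\langle p\rangle\,dt'\Big).
\]
Solving $\mu Dv=\sigma v+R\theta$ along the path gives
\begin{equation}\label{rep}
v(t)\asymp v(s)Y(s,t)+\int_s^t\theta(t')Y(t',t)\,dt' .
\end{equation}
By Jensen's inequality $\langle p\rangle\ge R\exp\langle\ln\theta-\ln v\rangle\ge c$, so
$Y(s,t)\le\exp(-c(t-s))$. Taking the mean of \eqref{rep} gives
$Y(s,t)^{-1}\lesssim1+\int_s^tY(s,t')^{-1}dt'$. By Gronwall's inequality, $Y(s,t)\ge c$ for
$t-s\le1$.

Now apply \eqref{rep} to the left end point of $I(t)$, with $s=t_0$. There $v(t_0)$ is an initial
or a boundary value, so $v(t_0)\asymp1$. Since $\xi_0$ is arbitrary, \eqref{th} gives
\[
\|v(t)\|_\infty\lesssim1+\int_0^t\cD\|v\|_\infty\,dt',
\]
and so $v\le C$. If $t\le t_0+1$, the first term in \eqref{rep} gives $v\ge c$. Otherwise
$v\gtrsim\int_{t-1}^t\exp(-C-C\cD^{1/2})\,dt'\ge c$, by Jensen's inequality.

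\emph{Step 3.} If $t>2$, choose $t_1\in[t-2,t-1]$ with $\cD(t_1)\le C$. Then $\theta(t_1)\asymp1$ by
\eqref{th}. Since $u^\sharp$ and $\ell^\sharp$ are now bounded in $L^2$, we also have
$\|(\psi,\zeta)(t_1)\|_1\le C$. For $t_1=0$ both facts follow from \eqref{data}. Finally,
\[
c_vD\theta-\Big(\frac{\kappa\theta_\xi}v\Big)_\xi=\frac{\mu u_\xi^2-R\theta u_\xi}v
\ge-\frac{R^2\theta^2}{4\mu v}\ge-C\theta^2 .
\]
Comparison on $[t_1,t]$ with a small positive solution of
$c_v\underline\theta'=-C\underline\theta^2$ gives $\theta(t)\ge c$.
\end{proof}

The inflow boundary feeds $\ts(t,0)^2$ into the estimate of $\phi_\xi$, by \eqref{g}. We must
therefore bound this trace without using $\phi_\xi$. To do so we estimate the fluxes $\ts$ and
$\tq$ directly, in the spirit of Hoff \cite{Ho}.

\begin{lemma}\label{LH}
$\sup_{[0,T]}\|Z\|_1\le C$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Fix $t$ and work on the interval $[t_1,t]$ of Lemma \ref{Lv}, whose length is at most
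$2$. The functions $W_\xi$, $D\Pi$, $DQ$, $F_1$ and $F_2$ are bounded in $L^2\cap L^\infty$. By
\eqref{basic} and Lemma \ref{Lv},
\[
\|(\phi,\psi)\|\le C,\qquad \|\zeta\|_\infty+\|\zeta\|^2\lesssim1+\cD,
\]
where we used $\zeta^2\lesssim(1+\theta)\Phi(y)$. Testing the momentum equation in \eqref{P} with
$\psi$ gives $\int_{t_1}^t\|\psi_\xi\|^2dt'\le C$. Thus $\cY=1+\|\ts\|^2+\|\zeta\|^2$ satisfies
\begin{equation}\label{Y}
\int_{t_1}^t\cY\,dt'\le C,\qquad \|u_\xi\|^2+\|\mathcal H-\ts u_\xi\|^2\lesssim\cY .
\end{equation}
Testing the temperature equation with $\zeta$ gives
\begin{equation}\label{e1}
\ddt\|\zeta\|^2+c\|\tq\|^2\lesssim(1+\cD)\cY .
\end{equation}

\emph{Step 2.} By \eqref{P},
\[
D(v\ts)=\mu(D\psi)_\xi-RD\zeta+\Pi\psi_\xi+\phi D\Pi,\qquad
D(v\tq)=\kappa(D\zeta)_\xi-Q\psi_\xi-\phi DQ .
\]
We test these equations with $\ts$ and $\tq$. This is legitimate because $\ts,\tq\in L^2(0,T;H^1)$,
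while $\psi_{\xi t},\zeta_{\xi t}\in L^2(0,T;(H^1)^*)$ by the boundary condition. The boundary terms
are computed from $\mu m\psi_\xi=mv_-\ts$ and $\kappa m\zeta_\xi=mv_-\tq$ at $\xi=0$. We obtain
\begin{align*}
\ddt\int\frac{v\ts^2}2+\frac{mv_-}2\ts^2\big|_{\xi=0}+\mu\|\ts_\xi\|^2
={}&(\gamma-1)\Big[\ts\tq\big|_{\xi=0}+\int(\ts_\xi\tq-\ts\mathcal H)\Big]\\
&+\int\Big[\mu\ts_\xi F_1+\ts(\Pi\psi_\xi+\phi D\Pi)-\frac{\ts^2u_\xi}2\Big],\\
\ddt\int\frac{v\tq^2}2+\frac{mv_-}2\tq^2\big|_{\xi=0}+\frac\kappa{c_v}\|\tq_\xi\|^2
={}&-\int\Big[\frac\kappa{c_v}\tq_\xi\mathcal H+\tq(Q\psi_\xi+\phi DQ)+\frac{\tq^2u_\xi}2\Big].
\end{align*}
By \eqref{Y} and interpolation, $\|\mathcal H\|^2\lesssim\cY+\cY^{3/2}\|\ts_\xi\|$. Likewise
$\int f^2|u_\xi|\le\epsilon\|f_\xi\|^2+C_\epsilon\cY\|f\|^2$ for $f\in H^1$ and $\epsilon>0$. Hence
\begin{align}
\ddt\int v\ts^2+c\|\ts_\xi\|^2&\lesssim\cY^2+\|\tq\|^2+|\ts\tq|_{\xi=0},\label{e2}\\
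\ddt\int v\tq^2+c\|\tq_\xi\|^2&\lesssim\cY(1+\|\tq\|^2)+\cY^{3/2}\|\ts_\xi\| .\label{e3}
\end{align}

\emph{Step 3.} Put
\[
Y_1=\sup_{[t_1,t]}\cY+\int_{t_1}^t\big(\|\ts_\xi\|^2+\|\tq\|^2\big)dt',\qquad
Y_2=\sup_{[t_1,t]}\|\tq\|^2+\int_{t_1}^t\|\tq_\xi\|^2dt' .
\]
By \eqref{Y}, $\int_{t_1}^t\cY^{3/2}\|\ts_\xi\|dt'\lesssim Y_1^{3/2}$. So Gronwall's inequality in
\eqref{e3} gives $Y_2\lesssim Y_1^{3/2}$. Next add a large multiple of \eqref{e1} to \eqref{e2}, and
apply Gronwall's inequality with the integrable factor $1+\cD+\cY$. Since
$\int_{t_1}^t\|\ts\|^2dt'\le C$, we get
\[
Y_1\lesssim1+\int_{t_1}^t\big(\|\ts\|\|\ts_\xi\|\|\tq\|\|\tq_\xi\|\big)^{1/2}dt'
\lesssim1+Y_1^{1/2}Y_2^{1/4}\lesssim1+Y_1^{7/8}.
\]
Hence $Y_1+Y_2\le C$. As $t$ was arbitrary, for all $t\le T$ we have
\[
\|(\psi,\zeta)(t)\|_1+\int_{(t-1)_+}^t\|\ts\|_1^2\,dt'\le C .
\]
In particular $p\asymp1$. Now \eqref{g} gives $\ddt\|g\|^2+c\|g\|^2\lesssim1+\|\ts\|_1^2$. Therefore
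$\|g\|\le C$, and so $\|\phi_\xi\|\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop}]
By Lemmas \ref{Lv} and \ref{LH}, it remains to bound $\int_0^T\cJ dt$. We now know that
$v,\theta\asymp1$. Since $a^2\lesssim U^b_\xi$, and $|\zeta|\ge c$ on the cold set, we have
\[
|u^\sharp-U_\xi|^2+|\ell^\sharp-\Lambda|^2\lesssim\omega(\phi^2+\zeta^2).
\]
Also $\psi_\xi=(u_\xi-yU_\xi)+(y-1)U_\xi$ and $\zeta_\xi=\theta(\ell-\Lambda)+\zeta\Lambda$. Hence
$\cJ\lesssim\cD+\cG+\delta\int\Gamma|Z|^2$, and \eqref{basic} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $C_0\ge3K\ge\cN(0)$. Take $N=2C_0$ and the corresponding $L_0,\delta_0$. The function
$\cN$ is continuous, so Proposition \ref{Prop} and local existence give a global solution with
$\cN(T)\le C_0$ for all $T$. Together with Lemma \ref{LN}, this proves \eqref{reg}.

The function $\|\psi_\xi\|^2+c_v\|\zeta_\xi\|^2+\|g\|^2$ is integrable on $(0,\infty)$. By \eqref{d1}
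and \eqref{g}, its derivative is bounded above by an integrable function. Here we use that
$\ts_\xi=D\psi+F_1\in L^2(0,\infty;L^2)$, by Step 1 of Lemma \ref{LN}. The function therefore tends
to zero. Since $(\ln x,\psi,\zeta)$ is bounded in $L^2$, the inequality
$\|f\|_\infty^2\le2\|f\|\|f_\xi\|$ gives \eqref{conv}.
\end{proof}

\end{document}
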